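# Non-Hermitian diluted banded random matrices: Localization of eigenfunctions for every sparsity pattern

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the non-Hermitian diluted banded random matrix (nHdBRM) ensemble suggest that its eigenfunctions localize when the squared bandwidth is small compared with the matrix size. We prove this. For size $N$, bandwidth $b$ and every sparsity $\alpha$, the entropic localization length and the mean inverse participation ratio are at most $Cb(b+\ln N)$, with $C$ an absolute constant. In particular, the scaled localization length obeys $\beta\le CX/(1+X)$, $X=b^2/N$, whenever $N\le e^b$. The bounds hold for banded matrices with independent real or complex Gaussian entries of arbitrary variances, and the underlying decay estimate holds in every part of the spectrum. An exactly solvable ensemble shows that the scale $b^2$ is optimal in this class. We do not prove a matching lower bound for the nHdBRM ensemble itself.

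## I. Introduction

Banded random matrices (BRM) are a standard model of quasi-one-dimensional disordered systems. In the Hermitian case, simulations [1] and supersymmetric calculations [2] showed that the eigenfunctions of an $N\times N$ matrix of bandwidth $b$ are governed by the ratio $b^2/N$. Much of this picture is now rigorous. Delocalization for $b^2\gg N$ was proved in Refs. [3,4]. Localization for block matrices with $b^2\ll N$ was proved by Drogin [5], after earlier work including Refs. [6,7].

Diluted BRM models, in which entries inside the band are deleted at random, describe networks with links of finite range. The Hermitian model was studied in Ref. [8]. Hernández-Sánchez, Tapia-Labra and Méndez-Bermúdez [9] introduced its non-Hermitian counterpart, the nHdBRM ensemble, and found numerically a one-parameter scaling law for its localization length.

Rigorous results on the non-Hermitian transition are recent. Shcherbina and Shcherbina [10] located it at $b^2\sim N$ for correlations of characteristic polynomials. The closest work is that of Han [11], who treated block-tridiagonal matrices with identically distributed circular complex Gaussian entries and blocks of size $W$. In the bulk of the spectrum he proved localization on the scale $W^2$, and for the periodic model he also proved delocalization when $W^2\gg N$ and found the local eigenvalue statistics. His arguments rely on invariance under block unitary conjugation, and he lists the spectral edge as open. They do not cover the nHdBRM ensemble, whose entries are real and whose sharp cutoff and dilution leave no block symmetry.

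Here we prove localization on the scale $b^2$ with no symmetry, no condition on the variances and no restriction to the bulk. As in Ref. [11], we write down the density of an eigenpair (see also Ref. [12]) and bound the curvature of its logarithm. The two-sided deformation that turns such a bound into fluctuations goes back to Pfister's proof of the Mermin–Wagner theorem [13], and was brought to band matrices in Ref. [7]. The main new step is Lemma 1, which bounds the curvature without computing the density.

The models are defined in Sect. II and the results are stated and proved in Sect. III. Section IV discusses their scope, and the Appendix treats a solvable ensemble for comparison.

## II. Model definitions and eigenfunction measures

### A. Banded random matrix models

Let $2\le b\le N$ and $B_i=\{j\in\{1,\dots,N\}:|i-j|<b\}$. A matrix of the nHdBRM ensemble has independent real standard Gaussian entries $M_{ij}$ for $j\in B_i$, and zeros elsewhere. Its off-diagonal entries are then deleted at random, independently of their values, so that a fraction $\alpha$ survives. The law reported in Ref. [9] for the scaled localization length $\beta$, defined below, is

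$$
\beta=\frac{\gamma x^\delta}{1+\gamma x^\delta},\qquad x=\frac{(\alpha b)^2}{N},\tag{1}
$$

where $\gamma$ and $\delta$ are fitted functions of $\alpha$. We also write $X=b^2/N$.

We work in a larger class. A random matrix $M$ belongs to $\mathcal G(N,b)$ if:

- its entries are independent, and $M_{ij}=0$ for $j\notin B_i$;
- each entry is Gaussian in $\mathbb C\simeq\mathbb R^2$, with arbitrary and possibly degenerate covariance;
- the off-diagonal entries have mean zero;
- its spectrum is almost surely simple.

The last condition is automatic when every diagonal entry has nonzero variance. Indeed, the discriminant of the characteristic polynomial is then a nonzero polynomial in the underlying Gaussian variables, as diagonal matrices show.

Conditioned on its pattern of zeros, an nHdBRM matrix belongs to $\mathcal G(N,b)$. Our bounds therefore hold for each pattern, and also after averaging over patterns.

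### B. Eigenfunction measures

Choose one of the $N$ eigenvalues $\lambda$ uniformly at random, and let $\Psi$ be its right eigenfunction. The weights $\mu_m=|\Psi_m|^2/\|\Psi\|^2$ form a probability measure $\mu$ on the sites. Choose a site $c$ with law $\mu$, to serve as the center of $\Psi$. The symbols $\mathbb P$ and $\langle\cdot\rangle$ refer to $M$ and to both choices.

The Shannon entropy and the inverse participation ratio, which in the convention of Ref. [9] is large for extended states, are

$$
S=-\sum_m\mu_m\ln\mu_m,\qquad \mathrm{IPR}=\Big(\sum_m\mu_m^2\Big)^{-1}.
$$

With the reference entropy $\ln(N/1.56)$ of the real Ginibre ensemble, the entropic localization length and its scaled version are

$$
\ell_N=1.56\,e^{\langle S\rangle},\qquad \beta=\ell_N/N .
$$

Spatial decay is measured by the tail weight

$$
\tau(R)=\mu\{m:|m-c|\ge R\}.
$$

Throughout, $C$ denotes an absolute constant that may change from line to line.

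## III. Localization properties of non-Hermitian diluted banded random matrices

### A. Bounds on the localization length of eigenfunctions

**Theorem 1.** *Let $\xi=b(b+\ln N)$. For every $M\in\mathcal G(N,b)$, and hence for the nHdBRM ensemble with any sparsity,*

$$
\ell_N\le C\xi,\qquad \langle\mathrm{IPR}\rangle\le C\xi .\tag{2}
$$

Thus $\beta\to0$ whenever $X\to0$, uniformly in $\alpha$. Since also $\beta\le1.56$, we obtain

$$
\beta\le C\,\frac{X}{1+X}\qquad (N\le e^b).\tag{3}
$$

Theorem 1 also fixes the exponent in Eq. (1). For fixed $b$ and $\alpha>0$, the bounds $1.56/N\le\beta\le C\xi/N$ give $\ln\beta/\ln x\to1$ as $N\to\infty$. So Eq. (1) can remain valid as $x\to0$ only if $\delta=1$ for every $\alpha$. Any dependence of the fitted $\delta$ on $\alpha$ must come from the finite fitting window.

The second result describes the decay of the eigenfunctions in any prescribed part of the spectrum, such as the edge or the real axis.

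**Theorem 2.** *For every $M\in\mathcal G(N,b)$, Borel set $\Omega\subset\mathbb C$, integer $L\ge b$ and $0<\varepsilon\le1$,*

$$
\mathbb P\big(\lambda\in\Omega,\ \tau(2L)>\varepsilon\big)\le C\,\frac{b\ln(e/\varepsilon)}{\sqrt L}\,\mathbb P(\lambda\in\Omega)+N^2e^{-L/b}.\tag{4}
$$

For $R\gg\xi$, the weight beyond distance $R$ is therefore typically exponentially small in $\sqrt R/b$. Both theorems also hold for left eigenfunctions, since $\mathcal G(N,b)$ is closed under transposition.

### B. Density of an eigenpair

Call $M$ *nondegenerate* if every entry in the band has a density on $\mathbb C$. We assume this in Sects. III B–III D and remove the assumption afterwards.

Write $M_{ij}=\langle M_{ij}\rangle+\Sigma_{ij}g_{ij}$, where $g_{ij}$ is a standard Gaussian vector in $\mathbb R^2$ and $\Sigma_{ij}:\mathbb R^2\to\mathbb C$ is linear and invertible. Row $i$ is then encoded by a standard Gaussian vector $g_i\in\mathbb R^{n_i}$, with $n_i=2|B_i|\le4b$.

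Almost surely no eigenfunction has a zero component. To see this, suppose $\Psi_i=0$. Then $\Psi$ restricts to one of the finitely many eigenlines of the matrix with row and column $i$ deleted, and row $i$ annihilates it. Row $i$ is independent of these lines, so almost surely this forces $\Psi=0$ on $B_i$. The outermost diagonals have no zero entry, so the eigenvalue equations in rows $i\pm1,i\pm2,\dots$ then give $\Psi=0$.

We may therefore normalize $\Psi_1=1$ and write $\Psi_j=e^{h_j}$. Put

$$
d\Psi=\prod_{j\ge2}\frac{d^2\Psi_j}{|\Psi_j|^2},\qquad Y_{ij}=M_{ij}\frac{\Psi_j}{\Psi_i}\quad(j\in B_i\setminus\{i\}).
$$

The eigenvalue equation reads $M_{ii}=\lambda-\sum_jY_{ij}$. At fixed off-diagonal entries, it defines a holomorphic map from $(\lambda,h_2,\dots,h_N)$ to the diagonal of $M$, with differential

$$
dM_{ii}=d\lambda-\sum_jY_{ij}(dh_j-dh_i).
$$

Let $J(Y)$ be the determinant of this differential. We need only two of its properties: it depends on $Y$ alone, and it is an affine function of each row of $Y$.

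Almost every matrix has exactly $N$ preimages under this map. The substitution $M_{ij}\to Y_{ij}$ has Jacobian $\prod|\Psi_j/\Psi_i|^2=1$, because $j\in B_i$ if and only if $i\in B_j$. By the area formula, $(\lambda,\Psi,Y)$ has density $N^{-1}|J(Y)|^2p(M)$, where $p$ is the Gaussian density of $M$. In particular $J\not\equiv0$, and the density of the eigenpair with respect to $d^2\lambda\,d\Psi$ is

$$
\rho(\lambda,\Psi)=\frac1N\int|J(Y)|^2\,p(M)\,dY.\tag{5}
$$

For fixed $(\lambda,\Psi)$, row $i$ of $Y$ is an affine coordinate on

$$
\mathcal A_i=\{g_i\in\mathbb R^{n_i}:(M\Psi)_i=\lambda\Psi_i\},
$$

an affine subspace of codimension two. Write $g_i=a_i+y_i$, where $a_i$ is the point of $\mathcal A_i$ closest to the origin and $y_i$ lies in the parallel linear subspace $E_i$. Set $q_i=|a_i|^2$.

Let $\mathbb E_0$ be the expectation under which the $y_i\in E_i$ are independent standard Gaussian vectors, and let $\|\cdot\|_0$ be its $L^2$ norm. The conditional expectation given $(\lambda,\Psi)$ is then

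$$
\mathbb E_*[f]=\mathbb E_0[f\,|J|^2]\big/\|J\|_0^2 .
$$

With the other rows fixed, $J=\eta+\zeta\cdot y_i$ for a complex number $\eta$ and a complex vector $\zeta$. Averaging over $y_i$ alone gives

$$
|J|^2\to|\eta|^2+|\zeta|^2,\qquad y_i|J|^2\to2\,\mathrm{Re}(\bar\eta\zeta),
$$

$$
(y_i^TVy_i)|J|^2\to(|\eta|^2+|\zeta|^2)\,\mathrm{Tr}\,V+2\zeta^\dagger V\zeta .
$$

Hence, for every positive semidefinite operator $V$ on $E_i$,

$$
|\mathbb E_*y_i|\le1,\qquad \mathrm{Tr}\,V\le\mathbb E_*[y_i^TVy_i]\le\mathrm{Tr}\,V+2\|V\|.\tag{6}
$$

### C. Curvature of the density

For $\phi\in\mathbb R^N$ define

$$
\Psi^\phi_j=e^{\phi_j-\phi_1}\Psi_j,\qquad \omega_i=\max_{j\in B_i}|\phi_i-\phi_j|.
$$

The map $\Psi\mapsto\Psi^\phi$ preserves $d\Psi$. At fixed $(\lambda,Y)$ it acts on the matrix by the imaginary gauge transformation $M_{ij}\mapsto e^{\phi_i-\phi_j}M_{ij}$, familiar from Ref. [14].

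On the full matrix, this transformation has a Gaussian cost with one term $(\phi_i-\phi_j)^2$ per nonzero entry. The next lemma shows that after integration over $Y$ the cost is only one term per row. This gain produces the scale $b^2$ and makes it independent of the variances.

**Lemma 1.** *If $\omega_i\le1$ for all $i$, then*

$$
\rho(\lambda,\Psi^\phi)\,\rho(\lambda,\Psi^{-\phi})\ge\rho(\lambda,\Psi)^2\exp\Big[-30\sum_i\omega_i^2(1+q_i)\Big].\tag{7}
$$

*Proof.* The off-diagonal entries are centered, so the transformation sends $g_i$ to $e^{A_i}g_i$. Here $A_i$ is the diagonal matrix that multiplies $g_{ij}$ by $\phi_i-\phi_j$, and $\|A_i\|=\omega_i$. By Eq. (5), $\rho(\lambda,\Psi^{t\phi})$ is a constant multiple of

$$
\Phi(t)=\int_{\mathcal A_1\times\dots\times\mathcal A_N}|J|^2\exp\Big(-\tfrac12\sum_i|e^{tA_i}g_i|^2\Big)\,dg .
$$

With $Z_i=g_i^TA_ig_i$ and $Z=\sum_iZ_i$, differentiation gives

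$$
(\ln\Phi)''(0)=\mathrm{Var}_*Z-2\sum_i\mathbb E_*|A_ig_i|^2.\tag{8}
$$

Let $\Pi_i$ be the orthogonal projection onto $E_i$, and put $K_i=\Pi_iA_i\Pi_i$. We show that both terms of Eq. (8) contain $2\sum_i\|K_i\|_{\rm HS}^2$, which cancels.

*The second term.* Since $1-\Pi_i$ has rank two,

$$
\mathrm{Tr}(\Pi_iA_i^2\Pi_i)=\|K_i\|_{\rm HS}^2+\|(1-\Pi_i)A_i\Pi_i\|_{\rm HS}^2\le\|K_i\|_{\rm HS}^2+2\omega_i^2 .
$$

Expanding $g_i=a_i+y_i$ and using Eq. (6), we find

$$
\mathbb E_*|A_ig_i|^2\le\|K_i\|_{\rm HS}^2+\omega_i^2(q_i+2\sqrt{q_i}+4)\le\|K_i\|_{\rm HS}^2+\omega_i^2(2q_i+5).\tag{9}
$$

*The variance.* With $\bar Z=\mathbb E_*Z$ we have $\mathrm{Var}_*Z=\|(Z-\bar Z)J\|_0^2/\|J\|_0^2$. Expand in Hermite polynomials of $y_1,\dots,y_N$. Let $P_i$ project onto the terms of degree at least two in $y_i$ and at most one in each other row. These projections are mutually orthogonal.

The functions $J$ and $Z_kJ$, for $k\ne i$, are affine in $y_i$, so $P_i$ annihilates them. Bessel's inequality gives

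$$
\|(Z-\bar Z)J\|_0^2\ge\sum_i\|P_i(Z_iJ)\|_0^2.\tag{10}
$$

The function $Z_iJ$ is affine in every other row. Thus $P_i(Z_iJ)$ is simply its part of Hermite degree two and three in $y_i$.

Fix the other rows and write

$$
J=\eta+\zeta\cdot y_i,\qquad Z_i=y_i^TK_iy_i+l_i\cdot y_i+\text{const},
$$

with $l_i\in E_i$ real. By Wick's rule, the parts of $Z_iJ$ of degree three and two have squared norms

$$
2\|K_i\|_{\rm HS}^2|\zeta|^2+4|K_i\zeta|^2\qquad\text{and}\qquad 2\big\|\eta K_i+\tfrac12(l_i\zeta^T+\zeta l_i^T)\big\|_{\rm HS}^2 .
$$

Compress the last matrix to the orthogonal complement of $l_i$. This cannot increase its norm, it removes the terms containing $l_i$, and it lowers $\|K_i\|_{\rm HS}^2$ by at most $2\omega_i^2$. The two squared norms therefore sum to at least

$$
2\big(\|K_i\|_{\rm HS}^2-2\omega_i^2\big)\big(|\eta|^2+|\zeta|^2\big).
$$

The average of $|\eta|^2+|\zeta|^2$ over the other rows is $\|J\|_0^2$. So Eq. (10) yields

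$$
\mathrm{Var}_*Z\ge2\sum_i\big(\|K_i\|_{\rm HS}^2-2\omega_i^2\big).\tag{11}
$$

*Conclusion.* Equations (8), (9) and (11) give

$$
(\ln\Phi)''(0)\ge-\sum_i\omega_i^2(14+4q_i).
$$

Apply this bound at $\Psi^{t\phi}$ for $|t|\le1$. There $\mathcal A_i$ becomes $e^{tA_i}\mathcal A_i$, so $q_i$ grows by at most a factor $e^2$. Hence $(\ln\Phi)''(t)\ge-30\sum_i\omega_i^2(1+q_i)$. Integrating against $1-|t|$ over $[-1,1]$ proves Eq. (7). ∎

The numbers $q_i$ are functions of $(\lambda,\Psi)$, and they are bounded on average. Let $\mathcal E_L$ be the event that

$$
\sum_{i\in I}q_i\le8\max(|I|,L)\quad\text{for every interval }I\subset\{1,\dots,N\}.
$$

**Lemma 2.** *The complement of $\mathcal E_L$ has probability at most $N^2e^{-L/b}$.*

*Proof.* By Eq. (6), $\mathbb E_*|g_i|^2\ge q_i+n_i-2$. Choosing an eigenvalue does not change the law of $M$. Unconditionally, then, the $|g_i|^2$ are independent $\chi^2$ variables with $n_i\le4b$ degrees of freedom.

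Take $\theta=1/(4b)$, for which $e^{-\theta}(1-2\theta)^{-1/2}\le e^{2\theta^2}$. Jensen's inequality gives

$$
\big\langle e^{\theta\sum_Iq_i}\big\rangle\le\big\langle e^{\theta\sum_I(|g_i|^2-n_i+2)}\big\rangle\le e^{\sum_I(2\theta+2\theta^2n_i)}\le e^{|I|/b}.
$$

By Markov's inequality, each interval violates the condition with probability at most $e^{-L/b}$. There are at most $N^2$ intervals. ∎

### D. Weight of distant cells

Fix an integer $L\ge b$ and put $L_j=2^jL$ for $j\ge0$. The *cells* of level $j$ are the sets $[kL_j,(k+1)L_j)\cap\mathbb Z$.

A *label* is a pair $\sigma=(j,s)$ with $s\in\{\pm2,\pm3\}$. Let $I_\sigma(c)$ be the cell of level $j$ that lies $s$ cells away from the one containing $c$. Two facts will be used:

(a) If $m\in I_\sigma(c)$, then $L_j<|m-c|<4L_j$.

(b) Every site $m$ with $|m-c|\ge2L$ lies in some $I_\sigma(c)$.

For (b), take the largest level at which the cells of $m$ and $c$ are neither equal nor adjacent.

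Call the labels $\sigma_1,\dots,\sigma_r$ *separated* if their levels satisfy $j_{a+1}\ge j_a+4$, and write $\Lambda_a=L_{j_a}$.

**Lemma 3.** *For $r\le3$ separated labels, numbers $\varepsilon_a\in(0,1]$ and a Borel set $\Omega$,*

$$
\mathbb P\big(\mathcal E_L,\ \lambda\in\Omega,\ \mu(I_{\sigma_a}(c))>\varepsilon_a\text{ for all }a\big)\le C\,\mathbb P(\lambda\in\Omega)\prod_{a=1}^r\frac{b\ln(e/\varepsilon_a)}{\sqrt{\Lambda_a}}.\tag{12}
$$

*Proof.* The left side is $\sum_m\langle\mathbf 1_{\mathcal E_L}\mathbf 1_\Omega(\lambda)f_m(\Psi)\rangle$, where

$$
f_m(\Psi)=\mu_m\prod_a\mathbf 1\{\mu(I_a)>\varepsilon_a\},\qquad I_a=I_{\sigma_a}(m).
$$

*Step 1: deformation.* Fix $m$ and define

$$
\chi_a(k)=\max\{0,\,1-2\,\mathrm{dist}(k,I_a)/\Lambda_a\}.
$$

By (a), $\chi_a$ is supported where $\Lambda_a/2<|k-m|<9\Lambda_a/2$. The supports are therefore disjoint, and their union $U(m)$ does not contain $m$. Put

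$$
\phi_t=\sum_at_a\chi_a,\qquad |t_a|\le T_a=\frac{\sqrt{\Lambda_a}}{200\,b}.
$$

The $a$-th term contributes at most $1/(100\sqrt{\Lambda_a})$ to $\omega_i$, and only for $i$ in an interval of at most $4\Lambda_a$ rows. On $\mathcal E_L$ the sum of $1+q_i$ over that interval is at most $36\Lambda_a$. Hence $\omega_i\le1$ and

$$
\sum_i\omega_i^2(1+q_i)\le r^2\cdot36\cdot10^{-4}<0.04 .
$$

Since $e^{15\cdot0.04}<2$, Lemma 1 and the inequality of arithmetic and geometric means give, on $\mathcal E_L$,

$$
\rho(\lambda,\Psi)\le\rho(\lambda,\Psi^{\phi_t})+\rho(\lambda,\Psi^{-\phi_t}).
$$

Multiply by $\mathbf 1_\Omega f_m$ and integrate, using the invariance of $d\Psi$. Averaging over the box $|t_a|\le T_a$ then yields

$$
\langle\mathbf 1_{\mathcal E_L}\mathbf 1_\Omega f_m\rangle\le\frac{2}{\prod_a2T_a}\Big\langle\mathbf 1_\Omega\int_{\mathbb R^r}f_m(\Psi^{\phi_t})\,dt\Big\rangle.\tag{13}
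$$

*Step 2: integration over $t$.* We may assume $\mu(I_a)>0$ for all $a$, since otherwise the integrand vanishes. Let

$$
w_m=\mu(U(m)^c),\qquad u_a=e^{2t_a}\mu(I_a)/w_m .
$$

After $\mu$ is multiplied by $e^{2\phi_t}$, its total mass is at least $w_m(1+\sum_au_a)$. The new normalized weight of $I_a$ is thus at most $u_a$, and

$$
f_m(\Psi^{\phi_t})\le\frac{\mu_m}{w_m}\,\frac{\prod_a\mathbf 1\{u_a>\varepsilon_a\}}{1+\sum_au_a}\le\frac{\mu_m}{w_m}\prod_a\frac{\mathbf 1\{u_a>\varepsilon_a\}}{(1+u_a)^{1/3}} .
$$

Since $dt_a=du_a/(2u_a)$, it follows that

$$
\int_{\mathbb R^r}f_m(\Psi^{\phi_t})\,dt\le\frac{\mu_m}{w_m}\prod_a\tfrac32\ln(e/\varepsilon_a).\tag{14}
$$

*Step 3: summation over $m$.* We claim that every finite measure $\nu$ on $\mathbb Z$ satisfies

$$
\sum_{m:\,\nu_m>0}\frac{\nu_m}{\nu(U(m)^c)}\le C_r,\qquad C_0=1,\quad C_r=2+17C_{r-1}.\tag{15}
$$

For $r=0$ the set $U(m)$ is empty and the claim is trivial. For $r\ge1$, call a cell of level $j_r$ *heavy* if the nine cells centered on it carry more than half of $\nu$. There are at most 17 heavy cells.

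The set $U(m)$ lies within the nine cells centered on the cell of $m$. So the sites outside heavy cells contribute at most 2 in total.

For $m$ in a heavy cell $I$, the support of $\chi_r$ misses $I$. The induction hypothesis, applied to $\nu|_I$ and the first $r-1$ labels, bounds the contribution of $I$ by $C_{r-1}$. This proves Eq. (15).

Equations (13)–(15) give Eq. (12). ∎

### E. Tail weight and Shannon entropy

*Proof of Theorem 2.* First let $M$ be nondegenerate. If $\tau(2L)>\varepsilon$, then by (b) some label $(j,s)$ satisfies $\mu(I_{(j,s)}(c))>\varepsilon2^{-j-3}$, because $\sum_{j,s}2^{-j-3}=1$. Apply Lemma 3 with $r=1$ and sum over labels, using

$$
\sum_{j\ge0}\frac{\ln(e/\varepsilon)+j+3}{\sqrt{2^jL}}\le\frac{C\ln(e/\varepsilon)}{\sqrt L}.
$$

Together with Lemma 2, this gives Eq. (4).

For general $M$, add $\kappa$ times an independent standard complex Gaussian to each entry in the band. The perturbed matrix is nondegenerate. As $\kappa\to0$, its eigenvalues and weights converge almost surely to those of $M$, since the spectrum of $M$ is simple.

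Integrating Eq. (4) over level sets, we may replace $\mathbf 1_\Omega$ by any continuous $F:\mathbb C\to[0,1]$. That inequality passes to the limit by Fatou's lemma, because the condition $\tau(2L)>\varepsilon$ is open. Approximating $\mathbf 1_\Omega$ by such functions, in $L^1$ of the law of $\lambda$, proves Eq. (4) for $M$. ∎

*Proof of the first bound in Theorem 1.* Integrating Eq. (4) over $\varepsilon$, with $\Omega=\mathbb C$, gives

$$
\langle\tau(2L)\rangle\le Cb/\sqrt L+N^2e^{-L/b}.
$$

For $L\ge4\xi$ the last term is at most $e^{-L/(2b)}\le\sqrt{b/L}$. Since $\tau$ is nonincreasing and at most one,

$$
\langle\tau(R)\rangle\le C\sqrt{\xi/R}\qquad\text{for all }R>0.\tag{16}
$$

The numbers $\pi_m=(3\xi)^{-1}(1+|m-c|/\xi)^{-2}$ sum to at most one. Gibbs' inequality therefore gives

$$
S\le-\sum_m\mu_m\ln\pi_m=\ln(3\xi)+2\int_0^\infty\frac{\tau(R)}{\xi+R}\,dR .
$$

By Eq. (16), $\langle S\rangle\le\ln\xi+C$. ∎

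### F. Inverse participation ratio

The tail in Eq. (16) is not integrable, so the bound on $\langle\mathrm{IPR}\rangle$ needs Lemma 3 with $r=3$.

*Proof of the second bound in Theorem 1.* The IPR is a bounded continuous function of $\mu$, so we may assume that $M$ is nondegenerate. Put $n=2\cdot200^2$.

Let $Q$ be the largest weight carried by $4L$ consecutive sites. By the Cauchy–Schwarz inequality, $\mathrm{IPR}\le4L/Q^2$. If $\mathrm{IPR}>4n^4L$, then $Q<n^{-2}$. In that case $n$ independent samples from $\mu$ are pairwise at distance at least $2L$ with probability at least $1/2$.

Any $n$ such points contain four points $c,m_1,m_2,m_3$ with

$$
|m_1-c|\ge2L,\qquad |m_{a+1}-c|\ge64\,|m_a-c|\quad(a=1,2).\tag{17}
$$

To find them, cut the convex hull of the points into 200 equal parts and keep the most populated part. Do the same to the points kept. At least two points remain; call them $c$ and $m_1$. At each cut, one of the two extreme points is at distance at least 64 part lengths from the whole part kept. The first cut supplies $m_3$ and the second supplies $m_2$.

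By (a), (b) and Eq. (17), we have $m_a\in I_{\sigma_a}(c)$ for three separated labels. A union bound over the choice of four samples gives

$$
\mathbb P(\mathcal E_L,\ \mathrm{IPR}>4n^4L)\le2n^4\sum_{\sigma_1,\sigma_2,\sigma_3\ \rm separated}\Big\langle\mathbf 1_{\mathcal E_L}\prod_{a=1}^3\mu(I_{\sigma_a}(c))\Big\rangle .
$$

Integrating Eq. (12) over $\varepsilon_1,\varepsilon_2,\varepsilon_3$ bounds each term by $Cb^3(\Lambda_1\Lambda_2\Lambda_3)^{-1/2}$. Summing over labels and using Lemma 2,

$$
\mathbb P(\mathrm{IPR}>4n^4L)\le Cb^3L^{-3/2}+N^2e^{-L/b}.
$$

The sum of the right side over integers $L\ge4\xi$ is at most $Cb^2$. Hence $\langle\mathrm{IPR}\rangle\le C\xi$. ∎

## IV. Discussion and conclusions

We have proved the localization half of the scaling picture of Ref. [9], for both of its eigenfunction measures. At each fixed $\alpha>0$ and for $N\le e^b$, Eq. (3) bounds $\beta$ by a constant times the reported law with $\delta=1$. The Appendix shows that $X/(1+X)$ is, up to constants, the largest value of $\beta$ that the class $\mathcal G(N,b)$ allows.

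Compared with the localization theorem of Ref. [11], our results need no block structure, allow real entries and arbitrary dilution, and include the spectral edge. Theorem 1 also covers periodic bands, since folding the ring at most doubles the bandwidth and does not change $S$ or the IPR. By conditioning on the variances, both theorems extend to independent Gaussian scale mixtures, such as Laplace, Student and symmetric stable entries.

Several questions remain open.

- **Lower bound.** We prove no matching lower bound for the nHdBRM ensemble, so we do not decide how its localization length depends on $\alpha$. There is reason to doubt that $(\alpha b)^2$ is the right scale at small $\alpha$. For $b=N$ and unit weights, eigenfunctions are delocalized once the mean degree exceeds any fixed positive power of $N$ [15], which includes cases with $x\to0$.
- **Exponential decay.** Our decay estimate is stretched exponential. This is optimal in $\mathcal G(N,b)$, but Han obtains exponential decay in his block model [11], and we expect it for the nHdBRM ensemble too.
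- **Very narrow bands.** The term $b\ln N$ in $\xi$ matters only when $b<\ln N$. It comes from the union bound in Lemma 2 and may be removable.
- **Spectral measures.** We do not treat the eigenvalue and singular-value ratios studied in Ref. [9].

## Appendix: Localization properties of block-cyclic random matrices

Let $N=nW$, where now $n\ge3$ is the number of blocks. Define $M$ by

$$
(M\Psi)_{(k)}=G_k\Psi_{(k+1)},
$$

where $\Psi_{(k)}\in\mathbb C^W$, the index $k$ is taken modulo $n$, and the $G_k$ are independent complex Ginibre matrices with unit-variance entries. The eigenvalues of $M$ are the $n$-th roots of those of $G_1\cdots G_n$, so they are almost surely distinct. Listing the blocks in the order $1,n,2,n-1,\dots$ places $M$ in $\mathcal G(N,b)$ with $b=3W$.

**Proposition.** *For this ensemble,*

$$
\langle S\rangle\ge\langle\ln\mathrm{IPR}\rangle\ge\ln(N/2)-C\sqrt N/b.\tag{A1}
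$$

*If $n\ge12$, then also $\langle\ln\tau(N/4)\rangle\ge-\ln3-C\sqrt N/b$.*

*Proof.* We use the generalized Schur decomposition $G_k=U_kT_kU_{k+1}^\dagger$, with $U_k$ unitary and $T_k$ upper triangular with diagonal entries $t_{k,p}$. Put the eigenvalues $z_p=\prod_kt_{k,p}$ of the product in uniformly random order. The $t_{k,p}$ then have joint density proportional to [16]

$$
\prod_{p<p'}|z_p-z_{p'}|^2\prod_{k,p}e^{-|t_{k,p}|^2}.
$$

Expand the Vandermonde determinants and integrate over the phases. This shows that, given an integer $\nu$ uniform on $\{1,\dots,W\}$, the variables $|t_{k,1}|^2$ are independent Gamma variables of shape $\nu$. Their logarithms have variance $\sum_{l\ge\nu}l^{-2}\le2/\nu$.

If $\lambda^n=z_1$, then $\Psi_{(k)}$ is a multiple of the first column of $U_k$, and

$$
\ln\frac{\|\Psi_{(k)}\|^2}{\|\Psi_{(k+1)}\|^2}=\ln|t_{k,1}|^2-\frac1n\sum_l\ln|t_{l,1}|^2 .
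$$

The logarithms of the block weights thus form a random walk bridge. Let $D$ be the difference between its maximum and its minimum. Doob's inequality gives

$$
\langle D\rangle\le8\sqrt{2n}\,\langle\nu^{-1/2}\rangle\le C\sqrt N/b .
$$

Every block has weight between $e^{-D}/n$ and $e^D/n$. By unitary invariance, given these weights, each block of $\Psi$ points in a uniformly random direction. A uniform unit vector $v\in\mathbb C^W$ has $\langle\sum_m|v_m|^4\rangle=2/(W+1)$. So the conditional mean of $\sum_m\mu_m^2$ is at most $2e^D/N$. Jensen's inequality and $S\ge\ln\mathrm{IPR}$ give Eq. (A1).

Finally, for $n\ge12$ at least $n/3$ blocks lie at distance $N/4$ or more from $c$. Hence $\tau(N/4)\ge e^{-D}/3$. ∎

For $N\le W^2$, Eq. (A1) shows that $\ell_N$ and $\langle\mathrm{IPR}\rangle$ are of order $N$. When $N$ is a multiple of $W^2$, a direct sum of independent copies of size $W^2$ makes both of order $b^2$. For these sizes, Eq. (3) is therefore sharp in $\mathcal G(N,b)$ up to its constant. The bound on $\tau$ shows that the exponent $\sqrt R/b$ in Theorem 2 is sharp as well.
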